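\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\bn}{{\bf n}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bX}{{\bf X}}
\begin{document}

\title{Magnetic translation, squeezing and runaway\\ of a charged particle in a slowly rotating magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A charged particle bound harmonically along a slowly rotating magnetic field is known to evolve by a rotation, a path-ordered magnetic translation and a dynamical factor. We show that this formula holds if and only if $\omega^2T/\omega_c$ and $|\omega-\omega_c|T$ tend to infinity, where $T$ is the duration and $\omega$, $\omega_c$ are the axial and cyclotron frequencies. A more general factorisation, proved with an error bound, covers both borderline cases. We also settle the open case of no confinement. The energy then stays bounded if the field direction follows a great circle. On every other regular path it reaches $\exp(cT^{1/4})$, whatever the initial state. For a generic path we obtain the amplification in closed form. Experimental tests are suggested.
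\end{abstract}

\section{Introduction}

A spin follows a slowly turning magnetic field and records the path of the field in its Berry phase \cite{berry}. Does a moving charge follow the field as well? And if it has to be held in place to do so, how firmly? The adiabatic theorem and its non-Abelian form \cite{messiah,wz} do not answer these questions directly. The Landau levels are infinitely degenerate, the induced electric field is unbounded, and without a restoring force along the field there is no spectral gap.

Chee \cite{chee} studied the problem through the Hamiltonian
\begin{equation}\label{H}
H(t)=\frac1{2m}\Big({\bf P}-\frac{qB}{2c}\,\bn(\epsilon t)\times{\bf x}\Big)^2+\frac{m\omega^2}{2}\big(\bn(\epsilon t)\cdot{\bf x}-a\big)^2 ,
\end{equation}
where $\bn$ is a unit vector and $0\le t\le T=1/\epsilon$. The result was that the evolution operator takes the form
\begin{equation}\label{chee}
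U(t)\simeq R\,M_P\,D
\end{equation}
when $\epsilon$ is small compared with $\omega$, with $\omega_c=qB/mc$, and with $|\omega-\omega_c|$. Here $R$ is the rotation familiar from the spin problem, $M_P$ is a path-ordered magnetic translation \cite{brown,zak}, and $D=e^{-iH(0)t/\hbar}$. No error bound was given, and the resonance $\omega=\omega_c$ was excluded. Whether any adiabatic theorem holds for $\omega=0$ was left open.

A later paper \cite{chee12} allows a general axial potential. It collects the coupling between axial and transverse motion in one operator, which tends to the identity for strong confinement. It points out that this operator can matter at resonance and for weak confinement, but does not evaluate it there. Without confinement, a \emph{uniformly} precessing field leads to a time-independent problem in the rotating frame \cite{lin,pqc}. Palmerduca, Qin and Cohen \cite{pqc}, continuing work of Kazantsev, Kurbatov, and Rax and Gueroult, found that the classical orbits are then unstable, at a rate of order $\epsilon^{3/4}$ for the vector potential in (\ref{H}). The power $T^{1/4}$ below is therefore known for uniform precession. That analysis uses constant coefficients and does not apply to other paths.

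We treat arbitrary smooth paths. For $\omega=0$ the motion is governed by
\[
\Delta(s)=\det\big(\bn(s),\bn'(s),\bn''(s)\big),\qquad s=\epsilon t .
\]
On a generic path, the momentum along the field is multiplied by
\[
\frac14\left|\frac{\Delta(1)}{\Delta(0)}\right|^{1/8}
\exp\left[(\omega_cT)^{1/4}\left(\frac12\int_{\Delta>0}\Delta^{1/4}ds+\frac1{\sqrt2}\int_{\Delta<0}|\Delta|^{1/4}ds\right)\right]
\]
and by one explicit cosine for each arc on which $\Delta>0$ (Theorem 1). Among regular paths, only great circles avoid such growth, and no quantum state escapes it (Theorem 2).

For $\omega>0$ we prove a factorisation $U\simeq RGN$, uniformly down to $\omega^2\sim\omega_c/T$ and through the resonance (Theorem 3). The operator $G$ translates and squeezes the guiding centre, and $N$ exchanges axial and cyclotron quanta. This leads to the exact range of validity of (\ref{chee}) (Theorem 4). The conditions of \cite{chee} are correct for fixed $\omega$, but they are not sufficient when $\omega$ decreases with $T$.

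Our starting point is the parallel transported frame of \cite{chee}. Without confinement, we reduce the Heisenberg equations to a fourth-order system whose turning points are the inflection points of the path. We solve it by the WKB method and by Laplace integrals, in the manner of \cite{heading,wasow}. With confinement, we use transformations of Schrieffer--Wolff type \cite{sw}. The estimates needed for both are proved below.

\section{Heisenberg Equations in the Moving Frame}

We set $\hbar=m=\omega_c=1$. The case $qB<0$ reduces to this one under $(\bn,a)\to(-\bn,-a)$. The path $\bn(s)$, $0\le s\le1$, is infinitely differentiable, and a prime means $d/ds$.

Let ${\bf e}_i(s)$ be a right-handed orthonormal frame with ${\bf e}_3=\bn$ and ${\bf e}_i'=(\bn\times\bn')\times{\bf e}_i$. The corresponding rotation operator solves
\[
iR'=(\bn\times\bn')\cdot{\bf L}\,R,\qquad R(0)=1 .
\]
Write $\bn'=w_1{\bf e}_1+w_2{\bf e}_2$, $\bw=(w_1,w_2)$ and $\rho=|\bw|$. Let $J(w_1,w_2)=(-w_2,w_1)$. Since $\bn''=w_1'{\bf e}_1+w_2'{\bf e}_2-\rho^2\bn$, we have $\Delta=J\bw\cdot\bw'$. The path is called \emph{regular} if $\rho>0$ throughout. Its geodesic curvature is then $\Delta/\rho^3$.

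Components of operators refer to the axes ${\bf e}_i(0)$. Put $z=x_3$ and $p=P_3$, and introduce the transverse velocity and the guiding centre,
\[
\bv={\bf P}_\perp-\tfrac12J{\bf x}_\perp,\qquad \bX={\bf x}_\perp-J\bv .
\]
They commute with each other, and $[v_1,v_2]=i$, $[X_1,X_2]=-i$. Conversely, ${\bf x}_\perp=\bX+J\bv$ and ${\bf P}_\perp=\frac12(\bv+J\bX)$. We abbreviate $Y=J\bw\cdot\bX$.

We have $H(t)=RH_0R^\dagger$, with $H_0=\frac12\bv^2+\frac12p^2+\frac12\omega^2(z-a)^2$. Hence $U=R\tilde U$, where $\tilde U$ is generated by
\begin{align}
K&=H_0-\epsilon(w_1L_2-w_2L_1)\nonumber\\
&=H_0+\epsilon\Big[\tfrac12z\,(Y-\bw\cdot\bv)+p\,\bw\cdot(\bX+J\bv)\Big].\label{K}
\end{align}
In this notation the magnetic translation in (\ref{chee}) is defined by $iM_P'=\frac a2YM_P$ and $M_P(0)=1$.

We use the following standard facts \cite{cr}. A real quadratic Hamiltonian with continuous time dependence has a unitary propagator. This propagator preserves the Schwartz space, maps Gaussians to Gaussians, and transforms the canonical operators by the classical affine flow. For the operators $\tilde U^\dagger\bX\tilde U$, etc., equation (\ref{K}) gives exactly
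\begin{equation}\label{heis}
\begin{aligned}
\bX'&=-\tfrac12z\,\bw+p\,J\bw, &
\bv'&=-\epsilon^{-1}J\bv+\tfrac12z\,J\bw-p\,\bw,\\
z'&=\epsilon^{-1}p+\bw\cdot{\bf x}_\perp,\quad &
p'&=-\epsilon^{-1}\omega^2(z-a)-\tfrac12Y+\tfrac12\bw\cdot\bv .
\end{aligned}
\end{equation}
These equations are linear, so we may estimate their solutions as if the unknowns were numbers. The Heisenberg operator $p$ is the laboratory momentum along the instantaneous field.

\section{Solving the Heisenberg Equations Without Confinement}

In this section $\omega=0$ and the path is regular. The mean energy at time $t$ is ${\cal E}(t)=\frac12\langle\bv^2+p^2\rangle$.

\paragraph{Separating the cyclotron motion.}
Put $\alpha=\bw\cdot\bX/\rho$, $\beta=Y/\rho$ and $k=\Delta/\rho^2$, and define
\[
\hat p=p-\tfrac\epsilon2\,\bw\cdot J\bv,\qquad
\hat\bv=\bv-\tfrac\epsilon2\,z\bw-\tfrac{3\epsilon}2\,pJ\bw .
\]
The unit vector $\bw/\rho$ turns at the rate $k$. Substitution in (\ref{heis}) gives
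\begin{equation}\label{exact}
\begin{aligned}
\alpha'&=k\beta-\tfrac12\rho z,\qquad \beta'=-k\alpha+\rho p,\qquad z'=\epsilon^{-1}p+\bw\cdot{\bf x}_\perp,\\
\hat p'&=-\tfrac12\rho\beta+\tfrac\epsilon4\rho^2z-\tfrac\epsilon2\,\bw'\cdot J\bv,\\
\hat\bv'&=-\epsilon^{-1}J\hat\bv-\tfrac\epsilon2\big[(\bw\cdot{\bf x}_\perp)\bw+z\bw'+3(pJ\bw)'\big].
\end{aligned}
\end{equation}
Now let $h=\epsilon^{1/4}$ and
\[
y=(-\alpha,\;hz,\;h^{-2}\hat p,\;-h^{-1}\beta),\qquad \eta=h^{-2}\hat\bv,\qquad \xi=(y,\eta).
\]
For small $h$ this change of variables is invertible, and
\begin{equation}\label{back}
p=h^2y_3+O(h^6)\xi,\qquad \bv=h^2\eta+O(h^3)\xi .
\end{equation}
Also ${\bf x}_\perp=O(1)\xi$, $z=O(h^{-1})\xi$ and $p'=O(h)\xi$. Thus (\ref{exact}) becomes
\begin{equation}\label{sys}
h\xi'=\big[A\oplus(-h^{-3}J)+O(h^2)\big]\xi,\qquad
A=\begin{pmatrix}0&\rho/2&0&0\\0&0&1&0\\0&0&0&\rho/2\\-k&0&0&0\end{pmatrix},
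\end{equation}
uniformly in $s$. The large block is antisymmetric and so causes no growth.

The eigenvalues of $A$ are the roots of $\Lambda^4=-\Delta/4$. We call a root \emph{dominant} if its real part is positive. For $\Delta<0$ there is one dominant root, $|\Delta|^{1/4}/\sqrt2$. For $\Delta>0$ there are two, $\frac12\Delta^{1/4}(1\pm i)$. The largest real part is therefore
\begin{equation}\label{rate}
\Lambda_*=\tfrac12\Delta^{1/4}\quad(\Delta\ge0),\qquad \Lambda_*=\tfrac1{\sqrt2}|\Delta|^{1/4}\quad(\Delta\le0).
\end{equation}
A transfer matrix over an interval is said to be \emph{normalised} when it has been divided by $\exp(h^{-1}\int\Lambda_*ds)$, the integral being over that interval.

Until Theorem 1 we assume the generic situation in which $\Delta$ has only simple zeros, none of them at an endpoint. The zeros divide $[0,1]$ into finitely many \emph{arcs}. Let $d(s)$ be the distance to the nearest zero, with $d=1$ if there is none. Then $|\Delta|$ is comparable with $d$.

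\paragraph{Between inflection points.}
On an arc, the four roots $\Lambda_j$ have constant arguments. Taking principal powers, the eigenvectors of $A$ are
\begin{equation}\label{vec}
r(\Lambda)=\big(\tfrac12\rho\Lambda^{-3/2},\;\Lambda^{-1/2},\;\Lambda^{1/2},\;2\rho^{-1}\Lambda^{3/2}\big).
\end{equation}
Let $V$ have the columns $r(\Lambda_j)$, and write $y=Vc$. Summing a geometric series shows that $(V^{-1})_{jm}=1/(4r_m(\Lambda_j))$. Both $V$ and $V^{-1}$ are $O(d^{-3/8})$.

The entries of $Z=V^{-1}V'$ are constant linear combinations of $\rho'/\rho$ and $\Delta'/\Delta$. Its diagonal entries are $\frac14(\log r_1r_2r_3r_4)'$, which vanish because $r_1r_2r_3r_4=1$. Define
\[
Q_{ij}=\frac{Z_{ij}}{\Lambda_i-\Lambda_j}\quad(i\ne j),\qquad Q_{jj}=0 .
\]
Then $[\operatorname{diag}\Lambda,Q]=Z$. Moreover $Q=O(d^{-5/4})$, while $Q'$ and $ZQ$ are $O(d^{-9/4})$.

Consider an interval $[s_1,s_2]$ on which $d\ge d_0$, and suppose that $\delta=hd_0^{-5/4}$ is small. The substitution $c=(1+hQ)\tilde c$ cancels $Z$, and (\ref{sys}) turns into
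\[
(\tilde c,\eta)'=\big[h^{-1}\operatorname{diag}\Lambda\oplus(-h^{-4}J)+O(hd^{-9/4})\big](\tilde c,\eta).
\]
The error term has integral $O(\delta)$, and $hQ=O(\delta)$. Without the error term, the normalised forward transfer matrix has norm one on every subinterval. Duhamel's formula and Gronwall's inequality therefore give, for the transfer matrix of $(c,\eta)$,
\begin{equation}\label{wkb}
\operatorname{diag}\big(e^{h^{-1}\int\Lambda_j}\big)\oplus e^{-h^{-4}J(s_2-s_1)}+O(\delta)\,e^{h^{-1}\int\Lambda_*}.
\end{equation}

\paragraph{Across an inflection point.}
Let $\Delta(s_0)=0$, and set
\[
s=s_0+\ell\tau,\qquad \ell=\Big(\frac{4h^4}{|\Delta'(s_0)|}\Big)^{1/5},\qquad \lambda=\frac h\ell,\qquad \sigma=-\operatorname{sgn}\Delta'(s_0).
\]
For bounded $\tau$ we have $-\Delta/4=\lambda^4(\sigma\tau+o(1))$. Put $y_m=r_m(\lambda)u_m$, where $\rho$ in (\ref{vec}) is evaluated at $s_0$. In the equation for $d(u,\eta)/d\tau$, the error term of (\ref{sys}) becomes $O(h^2\lambda^{-4})=O(h^{6/5})$. The remaining coefficients for $(u_1,\dots,u_4)$ converge uniformly to those of the first-order form of
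\begin{equation}\label{model}
\frac{d^4u}{d\tau^4}=\sigma\tau u .
\end{equation}
For $\tau\neq0$, the ratios $\Lambda_j/\lambda$ converge to the roots $\nu_j$ of $\nu^4=\sigma\tau$. The rescaled eigenvectors converge to $(\nu^{-3/2},\nu^{-1/2},\nu^{1/2},\nu^{3/2})$.

Fix $L>0$, and let ${\cal T}_L$ be the transfer matrix of (\ref{model}) from $-L$ to $L$ in these bases. By Gronwall's inequality, the transfer matrix of $(c,\eta)$ across $|\tau|\le L$ equals the direct sum of ${\cal T}_L$ and a rotation, up to an error that vanishes as $h\to0$. The exponents $h^{-1}\int\Lambda_j\,ds$ on either side of $s_0$ converge to $\int\nu_j\,d\tau$.

The proof of (\ref{wkb}) applies to (\ref{model}) on $|\tau|\ge L_0$, with $\delta=L_0^{-5/4}$. Fixing a large $L_0$, we see that \emph{the normalised ${\cal T}_L$ is bounded as $L\to\infty$}.

We next determine its entries between dominant roots. Write $\nu_-$ for a dominant root on $\tau<0$, and $\nu_+$ for one on $\tau>0$. We claim that for each $\nu_-$ there is a solution of (\ref{model}) such that, for $m=0,1,2,3$,
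\begin{equation}\label{asym}
\begin{aligned}
u^{(m)}&=\sqrt{\pi/2}\;\nu_-^{m-3/2}e^{4\tau\nu_-/5}(1+o(1)), &&\tau\to-\infty,\\
u^{(m)}&=\sqrt{\pi/2}\,\sum_{\nu_+}\nu_+^{m-3/2}e^{4\tau\nu_+/5}(1+o(1)),\quad &&\tau\to+\infty .
\end{aligned}
\end{equation}
These solutions are integrals of $e^f$, with $f=\tau\nu-\sigma\nu^5/5$. After $\nu$ is scaled by $|\tau|^{1/4}$, the exponent is $|\tau|^{5/4}$ times a fixed polynomial, so Laplace's method applies. At a saddle, $f=4\tau\nu/5$ and $f_{\nu\nu}=-4\sigma\nu^3$. Each derivative with respect to $\tau$ inserts a factor $\nu$. It remains to specify the contours.

For $\sigma=1$, take $u=\int e^fd\nu$ from $\infty e^{2\pi i/5}$ to $+\infty$.
\begin{itemize}
\item For $\tau>0$, integrate along the two rays through the origin. The positive axis contains the saddle $\tau^{1/4}$ and gives the second line of (\ref{asym}). The other ray is exponentially smaller.
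\item For $\tau<0$, use the steepest descent curve through $|\tau|^{1/4}e^{i\pi/4}$. On it $\operatorname{Im}f\neq0$ and $\operatorname{Re}f<0$, so it meets neither axis. It meets the ray $\arg\nu=\pi/4$ only at the saddle, since $\operatorname{Re}f$ is smallest there along the ray. Its two halves thus end in the directions $2\pi/5$ and $0$. It crosses the saddle in the direction $e^{-3\pi i/8}$, which gives the first line.
\end{itemize}
The complex conjugate solution serves for the other root $\nu_-$.

For $\sigma=-1$, take $u=-i\int e^fd\nu$ from $\infty e^{-i\pi/5}$ to $\infty e^{i\pi/5}$.
\begin{itemize}
\item For $\tau<0$, the descent curve is $|\nu|^4=5|\tau|\sin\theta/\sin5\theta$, where $\theta=\arg\nu$ and $|\theta|<\pi/5$. It crosses $|\tau|^{1/4}$ upwards and gives the first line.
\item For $\tau>0$, move the contour to the rays $\nu=\tau^{1/4}te^{\pm i\pi/4}$, $t\ge0$. There $f=\tau^{5/4}e^{\pm i\pi/4}(t-t^5/5)$, whose real part is largest at $t=1$. The two rays give the two terms of the second line.
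\end{itemize}

This proves (\ref{asym}). Apply ${\cal T}_L$ to these solutions. Because its normalised form is bounded, the $o(1)$ terms at $\tau=-L$ can be discarded, and we obtain
\begin{equation}\label{conn}
({\cal T}_L)_{\nu_+\nu_-}=\exp\Big(\int_{-L}^0\nu_-\,d\tau+\int_0^L\nu_+\,d\tau\Big)\,(1+o(1)),\qquad L\to\infty .
\end{equation}
Thus each dominant mode continues into each dominant mode on the other side with coefficient one.

\paragraph{The whole path.}
Divide $[0,1]$ into the inner intervals $|\tau|\le L$ and the remaining outer intervals. On an outer interval, (\ref{wkb}) holds with $\delta=O(L^{-5/4})$. After normalisation, its non-dominant diagonal entries and its rotation block vanish as $h\to0$. The normalised inner matrices are bounded independently of $L$ once $h$ is small. Each stands between two outer matrices, so only its entries (\ref{conn}) contribute.

Multiply these finitely many matrices, and let first $h\to0$ and then $L\to\infty$. With $S=\int_0^1\Lambda_*ds$, the entry of the full transfer matrix between a dominant root at $s=0$ and one at $s=1$ is
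\[
\sum\exp\Big(h^{-1}\int_0^1\Lambda\,ds\Big)+o(e^{S/h}).
\]
The sum is over all choices of a dominant root on each arc that begin and end with the given roots. All other entries are $o(e^{S/h})$.

Initially $h^2\xi=(0,0,p,0,v_1,v_2)+O(h)$, so $h^2c_j=\frac14\Lambda_j(0)^{-1/2}p+O(h)$. At the end we use (\ref{back}) and $y_3=\sum_j\Lambda_j(1)^{1/2}c_j$. The final momentum is therefore the initial one times
\[
\frac14\sum\frac{\Lambda(1)^{1/2}}{\Lambda(0)^{1/2}}\exp\Big(h^{-1}\int_0^1\Lambda\,ds\Big),
\]
up to the stated error, where the sum now runs over all dominant choices. It factorises over the arcs. Define
\begin{equation}\label{gain}
\Gamma=\frac14\left|\frac{\Delta(1)}{\Delta(0)}\right|^{1/8}e^{ST^{1/4}},\qquad
F=\prod_I2\cos\Big(T^{1/4}\!\int_I\Lambda_*ds+\varphi_I\Big).
\end{equation}
The product is over the arcs $I$ with $\Delta>0$, and $F=1$ if there are none. The phase $\varphi_I$ is $\pi/8$ if $I$ contains $1$ but not $0$, is $-\pi/8$ if $I$ contains $0$ but not $1$, and is zero otherwise. We have proved the following.

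\begin{theorem}
Let $\omega=0$. Let the path be regular, and let $\Delta$ have only simple zeros, none at an endpoint. Then, as $T\to\infty$,
\begin{equation}\label{main}
p\big|_{t=T}=\Gamma\,\big(F\,p\big|_{t=0}+o(1)\big),\qquad \bv\big|_{t=T}=\Gamma\,o(1),
\end{equation}
where $o(1)$ is a linear combination of the initial $x_i$ and $P_i$ whose coefficients tend to zero. Hence, for every initial state with finite second moments,
\[
{\cal E}(T)=\tfrac12\Gamma^2\big(F^2\langle p^2\rangle_{t=0}+o(1)\big).
\]
\end{theorem}

The initial value of $\langle p^2\rangle$ is positive in every normalised state, and the zeros of $F$ affect few durations. Indeed, each factor of $F$ is smaller than $\delta$ in modulus on a set of $T$ of upper density $O(\delta)$. If $e(T)\to0$ bounds the error coefficients in (\ref{main}), then $|F|\ge\max(e(T)^{1/2},1/T)$ on a set of density one. Along that set,
\[
{\cal E}(T)\sim\tfrac12\Gamma^2F^2\langle p^2\rangle_{t=0},\qquad T^{-1/4}\log{\cal E}(T)\to2S .
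\]

\paragraph{Arbitrary regular paths.}
We now drop the assumption on the zeros of $\Delta$.

If $\Delta\equiv0$, the path lies on a great circle and $k=0$. Rewrite (\ref{exact}) in the variables $(\epsilon\alpha,\beta,\epsilon z,\hat p,\hat\bv)$. All coefficients are then bounded as $\epsilon\to0$, except for the antisymmetric term $-\epsilon^{-1}J\hat\bv$. Gronwall's inequality bounds these variables, and with them $p$ and $\bv$.

Otherwise, choose an interval $[s_1,s_2]$ on which $\Delta\ne0$. There (\ref{wkb}) holds with $\delta=h$. The data $z=1$, $\bX=\bv=0$, $p=0$ at $s_1$ correspond to $c_j=\frac h4\Lambda_j(s_1)^{1/2}$ and $\eta=O(h^2)$. So the coefficient of $z(s_1)$ in $p(s_2)$ is
\[
b=\frac{h^3}4\Big[\sum_{\rm dominant}\Lambda_j(s_1)^{1/2}\Lambda_j(s_2)^{1/2}e^{h^{-1}\int\Lambda_j}+O(h)\,e^{h^{-1}\int\Lambda_*}\Big].
\]
If $\Delta>0$, the sum contains a cosine, which we make equal to $\pm1$ by moving $s_2$ by $O(h)$. In either case $|b|\ge4e^{c/h}$ for some $c>0$ and all small $h$.

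Since $[p(s_2),p(s_1)]=ib$, the uncertainty relation gives $\langle p(s_1)^2\rangle\langle p(s_2)^2\rangle\ge b^2/4$ in every state. At one of these two times the energy is thus at least $|b|/4$. In the other direction, (\ref{sys}) allows $\xi$ to grow by at most $e^{C/h}$. This proves our second result.

\begin{theorem}
Let $\omega=0$ and let the path be regular. If it lies on a great circle, then ${\cal E}(t)\le C\langle{\bf x}^2+{\bf P}^2\rangle_{t=0}$ for all $t\le T$ and all large $T$. If it does not, then for all large $T$ and every initial state,
\[
e^{cT^{1/4}}\le\sup_{t\le T}{\cal E}(t)\le e^{CT^{1/4}}\langle{\bf x}^2+{\bf P}^2\rangle_{t=0}.
\]
The positive constants and the threshold for $T$ depend only on the path.
\end{theorem}

\section{A Factorised Evolution Operator for Weak and Resonant Confinement}

Now let $0<\omega\le\omega_1$, where $\omega_1$ is any fixed number, and let $\epsilon\le1$. The path need not be regular. Put
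\[
\zeta=\omega^{1/2}(z-a),\qquad \Pi=\omega^{-1/2}p,\qquad \gamma=\frac\epsilon{\omega^2},\qquad \mu=\frac{\epsilon}{2\omega^{3/2}} .
\]
We describe states in the representation of $\bX,\bv,\zeta,\Pi$, which does not involve $\omega$. A fixed state thus has fixed Landau and oscillator quantum numbers, or is a fixed superposition of such states. Let $\|\psi\|_2$ be the largest norm of $\psi$ after applying a product of at most two of these six operators.

Assume for the present that $\gamma\le\gamma_1$, with $\gamma_1$ fixed. Then $\mu=\frac12\gamma^{3/4}\epsilon^{1/4}$ is bounded. In this section $O(\delta)$ denotes a polynomial of degree at most two in the six operators, with coefficients bounded by $C\delta$. The constant depends only on the path, $a$, $\omega_1$ and $\gamma_1$.

Multiplying the state by $e^{i\chi(t)}$, where $\chi$ is a Hermitian polynomial of this kind, replaces $K$ by
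\begin{equation}\label{transf}
e^{i\chi}Ke^{-i\chi}-\int_0^1e^{i\theta\chi}\,\dot\chi\,e^{-i\theta\chi}\,d\theta .
\end{equation}
These polynomials form a finite-dimensional Lie algebra. For bounded $\chi$, commutator expansions of (\ref{transf}) therefore converge with uniform estimates.

\paragraph{Shifting the axial equilibrium.}
In the new variables, (\ref{K}) reads
\[
K=H_0+\epsilon\Big[\tfrac12(a+\omega^{-1/2}\zeta)(Y-\bw\cdot\bv)+\omega^{1/2}\Pi\,\bw\cdot(\bX+J\bv)\Big],
\]
with $H_0=\frac12\bv^2+\frac\omega2(\zeta^2+\Pi^2)$. Take $\chi_1=-\mu\Pi Y$. Conjugation by $e^{i\chi_1}$ leaves $\bv$, $\Pi$ and $Y$ unchanged. Since $[Y,\bw\cdot\bX]=i\rho^2$, it sends
\[
\zeta\to\zeta-\mu Y,\qquad \bw\cdot\bX\to\bw\cdot\bX+\mu\rho^2\Pi .
\]
The coupling $\zeta Y$ cancels and leaves $-\frac12\omega\mu^2Y^2=-\frac18\epsilon\gamma Y^2$. The new term in $\Pi^2$ and the term containing $\dot\chi_1$ are $O(\epsilon\mu)$.

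Introduce $b_\perp=(v_1+iv_2)/\sqrt2$, $b_\parallel=(\zeta+i\Pi)/\sqrt2$ and $W=w_1+iw_2$. The transformed Hamiltonian is
\[
H_0+\epsilon(K_g+K_r+K_n)+O(\epsilon\mu),
\]
where
\begin{align}
K_g&=\frac a2Y-\frac\gamma8Y^2,\label{Kg}\\
K_r&=-g\,\big(Wb_\perp^\dagger b_\parallel+\overline Wb_\parallel^\dagger b_\perp\big),\qquad g=\frac{1+2\omega}{4\sqrt\omega},\label{Kr}\\
K_n&=\Big(\frac\gamma4Y-\frac a2\Big)\bw\cdot\bv+\omega^{1/2}\Pi\,\bw\cdot\bX
+\frac{2\omega-1}{4\sqrt\omega}\big(\overline Wb_\perp b_\parallel+Wb_\perp^\dagger b_\parallel^\dagger\big).\nonumber
\end{align}

\paragraph{Removing the oscillating terms.}
The operator $K_n$ is a sum of terms $B$ with $[H_0,B]=\Omega B$. Its three groups of terms have $|\Omega|=1$, $\omega$ and $1+\omega$, and their sizes are $O(1)$, $O(\omega^{1/2})$ and $O(\omega^{-1/2})$ respectively. Hence
\[
\chi_2=\epsilon\sum\frac B{i\Omega}=O(\epsilon\omega^{-1/2}),\qquad i[\chi_2,H_0]=-\epsilon K_n .
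\]
The whole perturbation of $H_0$ is also $O(\epsilon\omega^{-1/2})$. So (\ref{transf}) with $\chi_2$ removes $K_n$ and produces only new terms of order $\epsilon^2/\omega=2\epsilon\mu\omega^{1/2}$. The Hamiltonian is now
\begin{equation}\label{nf}
(H_0+\epsilon K_r)+\epsilon K_g+O(\epsilon\mu).
\end{equation}

Define $G$ and $N$ by
\begin{equation}\label{GN}
i\frac{dG}{ds}=K_gG,\qquad i\frac{dN}{dt}=(H_0+\epsilon K_r)N,\qquad G(0)=N(0)=1 .
\end{equation}
The operator $G$ acts only on $\bX$, and $N$ only on the two oscillators. Thus $GN$ is the propagator of (\ref{nf}) without its remainder.

The operator $N$ transforms $(b_\perp,b_\parallel)$ by a unitary $2\times2$ matrix. The operator $G$ transforms $\bX$ by the affine flow
\begin{equation}\label{flow}
\bX'=-\frac a2\,\bw+\frac\gamma4\,(J\bw\cdot\bX)\,\bw ,
\end{equation}
whose coefficients are bounded. It follows that $\|GN\psi\|_2\le C\|\psi\|_2$.

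By Duhamel's formula, the remainder in (\ref{nf}) changes the state by at most $C\mu\|\psi\|_2$ over the time $1/\epsilon$. Both $\chi_1$ and $\chi_2$ are $O(\mu)$, and $\|(e^{\pm i\chi}-1)\phi\|\le\|\chi\phi\|$. Undoing the two transformations at times $0$ and $t$ therefore costs an error of the same size. We arrive at the general factorisation.

\begin{theorem}
For $0<\omega\le\omega_1$, $\epsilon\le1$ and $\epsilon/\omega^2\le\gamma_1$, and for every Schwartz function $\psi$,
\begin{equation}\label{fact}
\sup_{0\le t\le T}\big\|\big(U(t)-R(\epsilon t)\,G(\epsilon t)\,N(t)\big)\psi\big\|\le C\,\epsilon\,\omega^{-3/2}\,\|\psi\|_2 .
\end{equation}
\end{theorem}

The bound includes the overall phase. It is of order $1/T$ for fixed $\omega$, resonant or not. It is at most of order $T^{-1/4}$ in the entire range.

\paragraph{When is the magnetic translation formula correct?}
Duhamel's formula gives $\|(G-M_P)\psi\|\le C\gamma\|\psi\|_2$.

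To compare $N$ with $D$, remove $K_r$ in the same way as $K_n$. Its frequencies are $\pm(1-\omega)$, so the generator is $O(\epsilon g/|1-\omega|)$. Since $g=O(\omega^{-1/2})$, the error over the whole process is at most $C\epsilon\|\psi\|_2/(\omega|1-\omega|)$. We may assume here that $\epsilon\le\omega|1-\omega|$, because otherwise the bound follows from unitarity. Using (\ref{fact}) and $1/(\omega|1-\omega|)\le1/\omega+1/|1-\omega|$, we find
\begin{equation}\label{rateM}
\sup_{0\le t\le T}\|(U-RM_PD)\psi\|\le C\Big(\frac\epsilon{\omega^2}+\frac\epsilon{|1-\omega|}\Big)\|\psi\|_2 .
\end{equation}
This holds with no restriction on $\gamma$, since it is trivial for $\gamma>1$. By density, the left side tends to zero for every state if both ratios do.

For the converse, let the path be non-constant. Suppose that the left side of (\ref{rateM}) tends to zero for every $\psi$ along some sequence $(\epsilon,\omega)$ with $\epsilon\to0$. We make no assumption on $\gamma$.

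Take the Gaussian vacuum of the three canonical pairs, and also its translate with mean guiding centre $\bX_0$. Under $M_PD$, each of the six operators keeps a Gaussian distribution of variance $\frac12$. Under $\tilde U$ the distributions are Gaussian as well, and by assumption they approach the former in total variation. Their means therefore differ by $o(1)$, uniformly in time.

Subtract the exact means for the two initial states. This gives a numerical solution of (\ref{heis}), with $a=0$, for which
\[
\bX=\bX_0+o(1),\qquad \bv=o(1),\qquad p=o(1)
\]
uniformly in $s$. The last equation of (\ref{heis}) says that $z/\gamma=-p'-\frac12Y+\frac12\bw\cdot\bv$. Inserting this in the first gives
\[
\gamma^{-1}\bX'=\tfrac12\bw\big(p'+\tfrac12Y-\tfrac12\bw\cdot\bv\big)+\gamma^{-1}pJ\bw .
\]
Integrate over $[0,1]$, treating the term with $p'$ by parts. The result is
\[
\frac14\int_0^1\bw\,(J\bw\cdot\bX_0)\,ds=o(1)+o(\gamma^{-1}).
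\]
The matrix $\int\bw\bw^{\rm T}ds$ has positive trace, so the left side is a nonzero constant for a suitable $\bX_0$. Hence $\gamma\to0$.

Theorem 3 now applies, and it shows that $D^\dagger N\to1$ strongly, uniformly in time. Suppose that $(1-\omega)/\epsilon$ tended to a finite limit $\kappa$ along a subsequence. On the two states with one oscillator quantum, $D^\dagger N$ would converge to the solution of
\begin{equation}\label{two}
i\frac{d{\cal N}}{ds}=-\frac34\begin{pmatrix}0&We^{i\kappa s}\\ \overline We^{-i\kappa s}&0\end{pmatrix}{\cal N},\qquad {\cal N}(0)=1 .
\end{equation}
This solution is not constant, because $W\not\equiv0$. That is a contradiction. Restoring the units, we have the exact criterion.

\begin{theorem}
Let the path be non-constant and let $\omega_cT\to\infty$, with $\omega>0$ depending on $T$ in any way that keeps $\omega/\omega_c$ bounded. Then $\sup_{t\le T}\|(U-RM_PD)\psi\|\to0$ for every state $\psi$ if and only if
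\[
\omega^2T/\omega_c\to\infty\qquad\mbox{and}\qquad|\omega-\omega_c|\,T\to\infty .
\]
\end{theorem}

\section{Remarks and Experimental Tests}

(I) The fourth root comes from a feedback loop of four integrations, visible in (\ref{exact}). An axial displacement makes the guiding centre drift along $\bw$. The bending of the path turns this drift into a sideways offset. At that offset the induced electric field has a component along $\bn$, which changes the axial momentum and hence the displacement. On a great circle the second step is absent. For constant $\Delta$, the equation $\Lambda^4=-\Delta/4$ agrees with the slow-rotation limit of the characteristic polynomial in \cite{pqc}.

(II) The choice $\omega^2=\omega_c/T$ satisfies all the conditions stated in \cite{chee}, yet (\ref{chee}) fails for it. The correct factor $G$ is not a translation. For uniform precession, the homogeneous part of (\ref{flow}) gives
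\[
\alpha''=-k\,(k+\gamma\rho^2/4)\,\alpha ,
\]
so the guiding centre is squeezed hyperbolically when $-\gamma\rho^2/4<k<0$. A related squeezing has been produced in rotating gases by an applied saddle potential \cite{fletcher}. Here the quadratic term arises from the induced field. Unlike $M_P$, the factor $G$ depends on the speed at which the path is traversed.

(III) For $0<\omega^2T/\omega_c\ll1$ we have shown that (\ref{chee}) fails, but we have not found a formula to replace it. We have not treated anharmonic confinement. All results concern the vector potential in (\ref{H}), and other induced electric fields can give other growth rates \cite{pqc}. In practice the growth stops when the particle leaves the region of uniform field.

(IV) Two predictions are simple to test. At resonance, (\ref{two}) with $\kappa=0$ is a path-ordered exponential in $SU(2)$. Turning the field slowly in a plane through an angle $\theta$ converts a single axial quantum into a cyclotron quantum with probability $\sin^2(3\theta/4)$. The conversion is complete at $120^\circ$.

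Without confinement, let the field go once, uniformly, round a cone of half-angle $\theta<\pi/2$. If it turns against the cyclotron motion, then
\[
2S=(2\pi)^{3/4}(\sin^2\theta\cos\theta)^{1/4}.
\]
If it turns with the cyclotron motion, $S$ is larger by the factor $\sqrt2$. In the first case the final axial momentum changes sign repeatedly as $T$ is increased, and in the second it does not. A path with inflection points gives the product of cosines in (\ref{gain}). These effects could be observed through the time of flight of the particle along the final field direction.

\begin{thebibliography}{99}
\bibitem{berry} M. V. Berry, Proc. R. Soc. Lond. A {\bf 392} (1984) 45.
\bibitem{messiah} A. Messiah, {\it Quantum Mechanics}, Vol. II (North-Holland, 1962).
\bibitem{wz} F. Wilczek and A. Zee, Phys. Rev. Lett. {\bf 52} (1984) 2111.
\bibitem{chee} J. Chee, {\it Magnetic translation and Berry's phase factor through adiabatically rotating a magnetic field}, arXiv:quant-ph/0103052; earlier version in Phys. Lett. A {\bf 275} (2000) 473.
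\bibitem{brown} E. Brown, Phys. Rev. {\bf 133} (1964) A1038.
\bibitem{zak} J. Zak, Phys. Rev. {\bf 134} (1964) A1602.
\bibitem{chee12} J. Chee, {\it Landau electron in a rotating environment: a general factorization of time evolution}, arXiv:1207.6500.
\bibitem{lin} Q.-G. Lin, {\it Charged particles in a rotating magnetic field}, arXiv:quant-ph/0101008.
\bibitem{pqc} E. Palmerduca, H. Qin and S. A. Cohen, {\it Energizing charged particles by an orbit instability in a slowly rotating magnetic field}, arXiv:2207.13773.
\bibitem{heading} J. Heading, {\it The Stokes phenomenon and certain $n$th-order differential equations}, I and II, Proc. Cambridge Philos. Soc. {\bf 53} (1957).
\bibitem{wasow} W. Wasow, {\it Linear Turning Point Theory} (Springer, 1985).
\bibitem{sw} J. R. Schrieffer and P. A. Wolff, Phys. Rev. {\bf 149} (1966) 491.
\bibitem{cr} M. Combescure and D. Robert, {\it Coherent States and Applications in Mathematical Physics} (Springer, 2012).
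\bibitem{fletcher} R. J. Fletcher et al., {\it Geometric squeezing into the lowest Landau level}, arXiv:1911.12347.
\end{thebibliography}

\end{document}
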